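\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\a}{\alpha}
\renewcommand{\b}{\beta}
\renewcommand{\d}{\delta}
\newcommand{\gc}{\mathfrak c}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\gh}{\mathfrak h}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gt}{\mathfrak t}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K_o}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
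\DeclareMathOperator{\re}{Re}

\title{A formula for the first eigenvalue of K\"ahler flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the first eigenvalue of the Laplacian for every invariant K\"ahler metric on every generalized flag manifold $M$. It always occurs in the adjoint representation, and it is twice the smallest eigenvalue of an explicit symmetric matrix of order $b_2(M)$. We deduce a criterion for an arbitrary invariant K\"ahler metric to be critical for $\lambda_1$ among those of the same volume, and we prove that the K\"ahler--Einstein metric is critical if and only if it is the unique global maximum. Panelli and Podest\`a had obtained the criterion at the K\"ahler--Einstein metric, and the maximality for $\SU(3)/T^2$.
\end{abstract}

\maketitle

\section{Introduction}

The first positive eigenvalue $\lambda_1(g)$ of the Laplacian of a compact Riemannian manifold can rarely be computed, and a standard problem is to find the metrics that maximize it in a given family. Bourguignon, Li and Yau \cite{BLY} bounded $\lambda_1$ on rational K\"ahler classes of projective manifolds. Biliotti and Ghigi \cite{BG} proved that the symmetric K\"ahler--Einstein metric of a compact Hermitian symmetric space is a maximum in its K\"ahler class, and Apostolov, Jakobson and Kokarev \cite{AJK} showed that every homogeneous K\"ahler--Einstein metric of positive scalar curvature is extremal in its class, in the sense of El Soufi and Ilias \cite{SI}. For a homogeneous metric the spectrum is described by representation theory \cite{MU}, but one must still decide which of infinitely many representations carries $\lambda_1$. This has been done for some families with few parameters, such as the homogeneous metrics on compact rank one symmetric spaces \cite{La,BLP}.

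Panelli and Podest\`a \cite{PP} studied $\lambda_1$ on a flag manifold $M=G/H$, restricted to the set $\cK$ of invariant K\"ahler metrics having the same volume as the K\"ahler--Einstein metric $\bar g$. They characterized the extremality of $\bar g$ by an identity among the roots. They showed that, among the full flag manifolds of classical groups of rank at least two, the identity holds only for $\SU(3)/T^2$, and with the help of a computer they verified that $\bar g$ is a maximum on this space. Lima \cite{Li} later tested the identity on flag manifolds with at most four isotropy summands. The criterion is of first order and concerns the single metric $\bar g$, whose first eigenspace is known from Matsushima's theorem. It gives neither the value of $\lambda_1$ at other metrics nor the maximality of $\bar g$.

Our first main result, Theorem \ref{formula}, determines $\lambda_1$ on the whole cone of invariant K\"ahler metrics. If $g_\xi$ is the metric associated with an element $\xi$ of the center $\gc$ of $\gh$, and $R_\gm^+$ is the set of positive complementary roots, then
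\[
\lambda_1(g_\xi)=2\min_{\zeta\in\gc,\ |\zeta|=1}\ \sum_{\a\in R_\gm^+}\frac{\ip\a\zeta^2}{\ip\a\xi}.
\]
There is no restriction on $G$, $H$ or $\xi$.

Our second result, Theorems \ref{critical} and \ref{maximum}, concerns the variational problem for simple $G$. The functional $\lambda_1$ is real analytic on $\cK$, it attains its maximum, and its critical points are the solutions of an explicit equation, which reduces at $\bar g$ to the identity of \cite{PP}. Whenever $\bar g$ is extremal it is the unique global maximum, with a quantitative gap. This equivalence also holds for semisimple groups (Theorem \ref{product}). Finally, we extend the classification of full flag manifolds in \cite{PP} to the exceptional groups (Theorem \ref{full}).

The upper bound in the formula comes from the adjoint representation, as in the treatment of $\SU(3)/T^2$ in \cite{PP}. The work lies in the lower bound. On a zero weight space we split the Laplacian into a weighted sum of reflections of the Weyl group and a nonnegative remainder. We show that the spectral gap of the first part is attained in the reflection representation, and that the remainder controls the vectors fixed by the Weyl group. The first statement is of the type of Aldous' conjecture, proved for the symmetric group and arbitrary weights by Caputo, Liggett and Richthammer \cite{CLR}. Kassabov \cite{Ka} treated the simple reflections of any finite Coxeter group, Cesi \cite{Ce} treated a subset of the reflections in type $B$, and a related conjecture for unitary groups is due to Alon and Puder \cite{AP}. We need all the reflections of an arbitrary Weyl group, and we do not use these results. Our argument exploits the monotonicity of the weights. It borrows from \cite{Ka} the reduction to dihedral subgroups, and from the theory of monotone Markov chains \cite{Wi} the idea of measuring gradients against an increasing eigenvector.

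Section \ref{prel} collects the facts we need about flag manifolds and their Laplacians. The results are stated and proved in Section \ref{main}.

\medskip
\noindent{\bf Notation.} Gothic letters denote Lie algebras. If a group $K$ acts linearly on $V$, then $V^K$ is the space of fixed vectors. All representations are finite dimensional and unitary, with inner product $(\cdot,\cdot)$. For a Hermitian operator $A$ and a real number $t$, we write $A\ge t$ when all eigenvalues of $A$ are at least $t$.

\section{Preliminaries}\label{prel}

Let $G$ be a compact connected Lie group, which is simple except in Theorem \ref{product}. Let $H\ne G$ be the centralizer of a torus and let $T\subset H$ be a maximal torus, of dimension $r$. We fix an invariant complex structure on $M=G/H$ and put $n=\dim_\bC M$. We refer to \cite{BFR} for the geometry of $M$ and to \cite{Bo} for root systems.

Using an invariant inner product $\ip\cdot\cdot$ on $\gg$, whose normalization will be immaterial, we regard the real roots as vectors of $\gt$. We write $R$ for the root system, $W$ for the Weyl group, $\a^\vee=2\a/|\a|^2$ for the coroots and $s_\a$ for the reflections. Let $R_\gh$ and $W_H$ be the root system and the Weyl group of $H$. The center $\gc$ of $\gh$ is $R_\gh^\perp=\gt^{W_H}$, and it has dimension $b_2(M)$. The complex structure determines a $W_H$-invariant set $R_\gm^+\subset R\setminus R_\gh$ of $n$ roots, which we complete to a positive system $R^+$. Let $\a_i$ be the simple roots, $\omega_i$ the fundamental weights and $I=\{i:\a_i\notin R_\gh\}$. Then $(\omega_i)_{i\in I}$ is a basis of $\gc$, and we let $\cC$ be the open cone that it spans.

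The invariant K\"ahler metrics are parametrized by $\xi\in\cC$. The real root planes $\gm_\a\subset\gg$, $\a\in R_\gm^+$, are mutually orthogonal for $g_\xi$, and $g_\xi=\ip\a\xi\ip\cdot\cdot$ on $\gm_\a$. The K\"ahler--Einstein metric with $Ric(\bar g)=\bar g$ is $\bar g=g_\d$, where
\[
\d=\sum_{\a\in R_\gm^+}\a\in\cC .
\]
The metrics with the same volume as $\bar g$ form the hypersurface
\[
\cK=\Big\{\xi\in\cC:\ \prod_{\a\in R_\gm^+}\frac{\ip\a\xi}{\ip\a\d}=1\Big\}.
\]
As in \cite{SI,PP}, we use the following notion.

\begin{definition}
A metric $g\in\cK$ is \emph{extremal} if, along every analytic curve $g_t$ in $\cK$ with $g_0=g$, the right derivative of $\lambda_1(g_t)$ at $t=0$ is nonpositive and the left derivative is nonnegative.
\end{definition}

Let $V$ be an irreducible representation of $G$ with highest weight $\mu$. For an orthonormal basis $X_\a,Y_\a$ of $\gm_\a$ consider the operator
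\[
\Omega_\a=-|\a|^{-2}(X_\a^2+Y_\a^2)
\]
on the zero weight space $V^T$. The group $W$ acts on $V^T$, and $w\Omega_\a w^{-1}=\Omega_{w\a}$. By the representation theory of $\mathfrak{su}(2)$, the eigenvalues of $\Omega_\a$ have the form $\ell(\ell+1)$ with $\ell=0,1,2,\dots$. If $\ell(\ell+1)$ occurs, then $\ell\a$ is a weight of $V$, and $s_\a$ acts on the corresponding eigenspace as $(-1)^\ell$. Therefore
\begin{equation}\label{Z}
Z_\a:=\Omega_\a-(1-s_\a)\ge0 .
\end{equation}
Denoting by $\rho$ half the sum of the positive roots, the Casimir element gives
\begin{equation}\label{cas}
\sum_{\a\in R^+}|\a|^2\,\Omega_\a=\kappa:=\ip\mu{\mu+2\rho}\qquad\text{on }V^T .
\end{equation}
We recall that $\ip{\mu'}{\mu'+2\rho}\le\kappa$ for every weight $\mu'$ of $V$.

By the Peter--Weyl theorem (see \cite{MU}), the spectrum of the Laplacian of $g_\xi$ is the union over all $V$ of the spectra of $2D_\xi$ on $V^H\subset V^T$, where
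\begin{equation}\label{D}
D_\xi=\sum_{\a\in R_\gm^+}\frac{\Omega_\a}{\ip\xi{\a^\vee}} .
\end{equation}
In the adjoint representation $V^H=\gc^\bC$ and $\Omega_\a=1-s_\a$. There $D_\xi$ is the complexification of the positive symmetric operator
\[
L_\xi:\gc\to\gc,\qquad L_\xi\zeta=\sum_{\a\in R_\gm^+}\frac{\ip\a\zeta}{\ip\a\xi}\,\a .
\]
We denote by $\Lambda(\xi)$ the smallest eigenvalue of $L_\xi$. Since $L_\xi\xi=\d$, we have
\begin{equation}\label{upper}
\lambda_1(g_\xi)\le2\Lambda(\xi),\qquad \Lambda(\xi)\le\frac{\ip\d\xi}{|\xi|^2}\le\frac{|\d|}{|\xi|}.
\end{equation}

Let $\theta$ be the highest root and $\theta_s$ the highest short root. In the simply laced case every root counts as both long and short. Let $h$ and $h^\vee\le h$ be the Coxeter and the dual Coxeter number. Then $\theta_s^\vee$ is the highest coroot, $\dim\gg=r(h+1)$, and
\begin{equation}\label{strange}
\ip\rho{\theta_s^\vee}=h-1,\qquad 24\,|\rho|^2=h^\vee\, r(h+1)\,|\theta|^2 .
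\end{equation}
The second identity is the strange formula of Freudenthal and de Vries \cite{FV}. We shall also use the elementary inequality
\begin{equation}\label{uv}
2\ip u\xi\ip v\xi\le\big(\ip uv+|u||v|\big)\,|\xi|^2\qquad(u,v,\xi\in\gt).
\end{equation}

\section{The main results}\label{main}

\subsection{Weighted sums of reflections}
We call a $W_H$-invariant family $c=(c_\a)_{\a\in R_\gm^+}$ of positive numbers \emph{decreasing} if $c_\a<c_\b$ whenever $\ip\zeta{\a^\vee}>\ip\zeta{\b^\vee}$ for all $\zeta\in\cC$. We associate with it the element
\[
A_c=\sum_{\a\in R_\gm^+}c_\a(1-s_\a)
\]
of the group algebra of $W$. It commutes with $W_H$, so it acts on $\gc$, and we let $\Lambda_c$ be its smallest eigenvalue there. The main example is $c_\a=1/\ip\xi{\a^\vee}$ with $\xi\in\cC$, for which $A_c|_\gc=L_\xi$.

\begin{lemma}\label{perron}
If $c$ is decreasing, then $\Lambda_c$ is a simple eigenvalue of $A_c|_\gc$ and has an eigenvector in $\cC$. No other eigenvalue has an eigenvector in $\cC$.
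\end{lemma}

\begin{proof}
The matrix of $A_c$ in the basis $(\omega_j)_{j\in I}$ has entries
\[
\ip{A_c\omega_j}{\a_i^\vee}=\sum_{\b\in R_\gm^+}c_\b\ip{\omega_j}{\b^\vee}\ip\b{\a_i^\vee}.
\]
Let $i\ne j$. The reflection $s_i=s_{\a_i}$ fixes $\omega_j$, so it permutes the roots $\b$ with $\ip{\omega_j}\b>0$, all of which lie in $R_\gm^+$. Pairing $\b$ with $s_i\b$, we write the entry as
\[
\sum_{\ip{\omega_j}\b>0,\ \ip\b{\a_i}>0}(c_\b-c_{s_i\b})\ip{\omega_j}{\b^\vee}\ip\b{\a_i^\vee}.
\]
Each term is negative, because $\b^\vee-(s_i\b)^\vee$ is a positive multiple of $\a_i^\vee$. The sum is not empty: it contains $\b=s_i\gamma$, where $\gamma$ is the sum of the simple roots on the path from $\a_j$ to $\a_i$ in the Dynkin diagram, with $\a_i$ omitted. Thus $t-A_c$ has positive entries for large $t$, and the Perron--Frobenius theorem applies.
\end{proof}

In the rest of this subsection $H=T$, so that $\gc=\gt$, $R_\gm^+=R^+$ and $\d=2\rho$. Let $W_l$ be the normal subgroup of $W$ generated by the reflections in the long roots.

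\begin{lemma}\label{long}
Suppose that $R$ is not of type $G_2$ and that $c$ is decreasing. If $U$ is a representation of $W$ with $U^{W_l}=0$, then $A_c\ge\Lambda_c$ on $U$.
\end{lemma}

\begin{proof}
Let $f\ne0$ satisfy $A_cf=\lambda f$, and let $q_\gamma=\frac12(1-s_\gamma)$, an orthogonal projection. By assumption $q_\gamma f\ne0$ for some long root $\gamma$. We can therefore scale the eigenvector $\eta\in\cC$ of Lemma \ref{perron} so that
\[
\|q_\gamma f\|\le\ip\gamma\eta\qquad\text{for all long }\gamma\in R^+,
\]
with equality for some $\gamma=\b$. Put $b=\ip\b\eta=\|q_\b f\|>0$ and
\[
d_\a=b\,\ip{s_\a\b}\eta-\re\,(q_\b f,s_\a f)\qquad(\a\in R^+).
\]
Then $d_\b=0$, and the eigenvalue equations for $\eta$ and $f$ give
\[
\sum_{\a\in R^+}c_\a d_\a=(\lambda-\Lambda_c)\,b^2 .
\]
We must show that this sum is nonnegative. Since $(q_\b f,s_\a f)=(q_\b f,s_\a q_{s_\a\b}f)$, the Cauchy--Schwarz inequality shows that
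\begin{equation}\label{good}
d_\a\ge0\qquad\text{if }s_\a\b\in R^+ .
\end{equation}

We partition $R^+\setminus\{\b\}$ according to the plane $P$ spanned by $\a$ and $\b$, and show that each plane contributes a nonnegative amount. By \eqref{good} we need only consider a plane containing a positive root $\a_0\ne\b$ with $s_{\a_0}\b$ negative. There are two possibilities.

\begin{itemize}
\item $R\cap P$ has type $A_2$. Its positive roots are $\b$, $\gamma$ and $\a_0=\b+\gamma$. We have $s_\gamma\b=\a_0$ and $\a_0^\vee=\b^\vee+\gamma^\vee$.
\item $R\cap P$ has type $B_2$. Its positive roots are two orthogonal long roots $\b,\gamma$ and the short roots $\a_0=\frac12(\b+\gamma)$ and $\a'=\pm\frac12(\b-\gamma)$. We have $s_\gamma\b=\b$, $s_{\a'}\b=\gamma$, $\a_0^\vee=\b^\vee+\gamma^\vee$ and $(\a')^\vee=\pm(\b^\vee-\gamma^\vee)$.
\end{itemize}
In both cases every $\a\in R^+\cap P$ other than $\a_0$ and $\b$ satisfies $d_\a\ge0$ and $c_\a>c_{\a_0}$. Hence
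\[
\sum_{\a\in R^+\cap P}c_\a d_\a\ \ge\ c_{\a_0}\sum_{\a\in R^+\cap P}d_\a
\ =\ c_{\a_0}\big(b\,\ip{\Sigma\b}\eta-\re\,(q_\b f,\Sigma f)\big),
\qquad\Sigma:=\sum_{\a\in R^+\cap P}s_\a .
\]
The element $\Sigma$ is central in the group algebra of the dihedral group of $R\cap P$. It vanishes in the two-dimensional irreducible representation, where it has trace zero. In particular $\Sigma\b=0$. In a one-dimensional representation with $s_\b=-1$ it is nonpositive, because at least half of the reflections are conjugate to $s_\b$. Thus $(q_\b f,\Sigma f)=(q_\b f,\Sigma q_\b f)\le0$, and the contribution of $P$ is nonnegative.
\end{proof}

For the remaining representations we use the specific form of the K\"ahler weights.

\begin{proposition}\label{weyl}
Let $\xi\in\cC$ and $c_\a=1/\ip\xi{\a^\vee}$. Then $A_c\ge\Lambda(\xi)$ on every nontrivial irreducible representation $U$ of $W$.
\end{proposition}

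\begin{proof}
Since $W_l$ is normal, either $U^{W_l}=0$ or $W_l$ acts trivially. By Lemma \ref{long} it remains to treat type $G_2$, and the nontrivial representations of $W/W_l$ in types $B_r$, $C_r$ and $F_4$. We use the standard coordinates of \cite{Bo}. In types $B_r$ and $C_r$ we have $\xi_1>\dots>\xi_r>0$, and we shall apply the inequality
\begin{equation}\label{amhm}
\frac4{\xi_i+\xi_j}\le\frac1{\xi_i}+\frac1{\xi_j}.
\end{equation}

\smallskip
\emph{Type $B_r$.} The group $W/W_l$ has order two, and $A_c$ acts on $U$ as the scalar $\sum_i1/\xi_i$. For $y=(1,\dots,1)$, inequality \eqref{amhm} gives
\[
r\,\Lambda(\xi)\le\ip{L_\xi y}y=\sum_i\frac1{\xi_i}+\sum_{i<j}\frac4{\xi_i+\xi_j}\le r\sum_i\frac1{\xi_i}.
\]

\smallskip
\emph{Type $C_r$.} Here $W/W_l$ is the symmetric group $S_r$, and $A_c$ acts on $U$ as
\[
A_k=\sum_{i<j}k_{ij}\big(1-(ij)\big),\qquad
k_{ij}=\frac1{\xi_i-\xi_j}+\frac1{\xi_i+\xi_j}=\frac{2\xi_i}{\xi_i^2-\xi_j^2}\ge\frac2{\xi_i}.
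\]
The number $k_{ij}$ decreases with $\xi_i$ and increases with $\xi_j$, so $k$ is a decreasing family for the root system $A_{r-1}$. By Lemmas \ref{perron} and \ref{long}, $A_k\ge\Lambda_k$ on $U$, and $A_k\zeta=\Lambda_k\zeta$ for some $\zeta\in\bR^r$ with $\zeta_1>\dots>\zeta_r$ and $\sum_i\zeta_i=0$. Put
\[
y_i=\max(\zeta_i,0),\qquad S=\sum_iy_i=\sum_{\zeta_j<0}|\zeta_j|,\qquad E=\sum_{i<j}k_{ij}(y_i-y_j)^2 .
\]
On the one hand,
\[
\Lambda_k|y|^2=\ip{A_k\zeta}y=E+\sum_{\zeta_i>0>\zeta_j}k_{ij}\,y_i|\zeta_j|\ \ge\ E+2S\sum_i\frac{y_i}{\xi_i}.
\]
On the other hand, by \eqref{amhm} and $y_i\le S$,
\[
\ip{L_\xi y}y=E+\sum_{i<j}\frac{4y_iy_j}{\xi_i+\xi_j}+\sum_i\frac{2y_i^2}{\xi_i}
\ \le\ E+\sum_i\frac{y_i(S+y_i)}{\xi_i}\ \le\ E+2S\sum_i\frac{y_i}{\xi_i}.
\]
Hence $\Lambda(\xi)\le\Lambda_k$.

\smallskip
\emph{Type $F_4$.} Here $W/W_l=S_3$ and $\d=(11,5,3,1)$. The twelve positive short roots have length one and fall into three sets $O_1,O_2,O_3$ of four: the vectors $e_i$, and the vectors $\frac12(1,\pm1,\pm1,\pm1)$ with an even, respectively odd, number of minus signs. The reflections in the roots of $O_j$ all map to one transposition $\tau_j$, and $\tau_1,\tau_2,\tau_3$ are distinct. The sum $\sigma_j$ of the elements of $O_j$ is $(1,1,1,1)$ or $(2,0,0,0)$. So $A_c$ acts on $U$ as $\sum_jk_j(1-\tau_j)$, where
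\[
k_j=\sum_{\a\in O_j}\frac1{2\ip\a\xi}\ge\frac8{\ip{\sigma_j}\xi}.
\]
Since $\sum_j(1-\tau_j)\ge3$ on $U$, we get $A_c\ge24/\max_j\ip{\sigma_j}\xi$. By \eqref{upper} and \eqref{uv},
\[
\Lambda(\xi)\ip{\sigma_j}\xi\le\tfrac12\big(\ip\d{\sigma_j}+|\d||\sigma_j|\big)\le11+\sqrt{156}<24 ,
\]
as required.

\smallskip
\emph{Type $G_2$.} List the positive roots $\gamma_0,\dots,\gamma_5$ in angular order, starting from the short simple root, and put $x=\ip\xi{\gamma_0^\vee}$ and $y=\ip\xi{\gamma_5^\vee}$. The weights are
\[
(c_0,\dots,c_5)=\Big(\frac1x,\ \frac1{x+y},\ \frac1{2x+3y},\ \frac1{x+2y},\ \frac1{x+3y},\ \frac1y\Big).
\]
On a nontrivial one-dimensional representation, $A_c$ equals $2(c_0+c_2+c_4)$, or $2(c_1+c_3+c_5)$, or the sum of the two. The Rayleigh quotients of $L_\xi$ at $\gamma_2$ and $\gamma_3$ are
\[
2c_2+\tfrac32(c_1+c_3)+\tfrac12(c_0+c_4)\qquad\text{and}\qquad 2c_3+\tfrac32(c_2+c_4)+\tfrac12(c_1+c_5).
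\]
The first is at most $2(c_0+c_2+c_4)$, because $c_1+c_3\le c_0+c_4$ by the convexity of $1/t$. The second is at most $2(c_1+c_3+c_5)$, because $c_2<c_1$ and $c_4<c_5$.

Let $\epsilon=e^{i\pi/3}$. The two-dimensional irreducible representations are the complexifications of the actions $s_{\gamma_k}z=-\epsilon^{mk}\bar z$ on $\bC=\bR^2$ for $m=1,2$, and $m=1$ gives $\gt$. The smallest eigenvalue of $A_c$ is $\sum_kc_k-|\sum_kc_k\epsilon^{mk}|$. If $p=c_0+c_2\epsilon^2+c_4\epsilon^4$ and $q=c_3+c_5\epsilon^2+c_1\epsilon^4$, the modulus is $|p-q|$ for $m=1$ and $|p+q|$ for $m=2$. Since $c_0>c_4>c_2$ and $c_3<c_1<c_5$, we have
\[
2\re(p\bar q)=(c_0-c_4)(c_3-c_1)+(c_4-c_2)(c_1-c_5)+(c_0-c_2)(c_3-c_5)<0 .
\]
So $|p+q|<|p-q|$, which completes the proof.
\end{proof}

\subsection{The first eigenvalue}
Proposition \ref{weyl} gives no information on vectors fixed by $W$. These are controlled by the operators $Z_\a$ of \eqref{Z}.

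\begin{lemma}\label{rest}
Let $H=T$, $\xi\in\cC$ and $c_\a=1/\ip\xi{\a^\vee}$. Let $V$ be a nontrivial irreducible representation of $G$, let $f\in V^T$, and let $f_0$ be the orthogonal projection of $f$ onto $(V^T)^W$. Then
\[
\sum_{\a\in R^+}c_\a(Z_\a f,f)\ge\Lambda(\xi)\,\|f_0\|^2 .
\]
\end{lemma}

\begin{proof}
We may assume $f_0\ne0$. We have $Z_\a f_0=\Omega_\a f_0$. The nonnegative numbers $p_\a=|\a|^2(Z_\a f_0,f_0)$ are constant on $W$-orbits of roots, and \eqref{cas} gives
\[
\sum_{\a\in R^+}p_\a=\kappa\|f_0\|^2=\sum_{\a\in R^+}|\a|^2(Z_\a f_0,f).
\]
As $Z_\a\ge0$ and $|\a|^2/c_\a=2\ip\a\xi$, the Cauchy--Schwarz inequality yields
\[
\kappa^2\|f_0\|^4\le\Big(\sum_{\a\in R^+}c_\a(Z_\a f,f)\Big)\Big(2\sum_{\a\in R^+}p_\a\ip\a\xi\Big).
\]
The quadratic form $\zeta\mapsto\sum p_\a\ip\a\zeta^2$ is $W$-invariant, so it equals $r^{-1}|\zeta|^2\sum p_\a|\a|^2$. A second application of the Cauchy--Schwarz inequality gives
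\[
\sum_{\a\in R^+}p_\a\ip\a\xi\le\kappa\|f_0\|^2\,\frac{|\theta||\xi|}{\sqrt r},
\qquad\text{whence}\qquad
\sum_{\a\in R^+}c_\a(Z_\a f,f)\ge\frac{\kappa\sqrt r}{2|\theta||\xi|}\,\|f_0\|^2 .
\]
By \eqref{upper} we have $\Lambda(\xi)\le2|\rho|/|\xi|$. In view of \eqref{strange}, it is therefore enough to prove that
\begin{equation}\label{need}
\kappa\ge\frac{4|\theta||\rho|}{\sqrt r}=|\theta|^2\sqrt{\tfrac23\,h^\vee(h+1)} .
\end{equation}
Since $\kappa>0$, there is a root $\a$ with $\Omega_\a f_0\ne0$. Since $s_\a f_0=f_0$, an eigenvalue $\ell(\ell+1)$ of $\Omega_\a$ with even $\ell\ge2$ occurs. So $2\a$ is a weight of $V$, and hence so is $2\theta$ or $2\theta_s$. In either case
\[
\kappa\ge\ip{2\theta_s}{2\theta_s+2\rho}=2(h+1)|\theta_s|^2 .
\]
Outside type $G_2$ we have $2|\theta_s|^2\ge|\theta|^2$, and \eqref{need} follows from $h^\vee\le h$. In type $G_2$, where $h=6$ and $h^\vee=4$, it follows from $14/3>\sqrt{56/3}$.
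\end{proof}

We can now prove our first main result.

\begin{theorem}\label{formula}
Let $M=G/H$ be a flag manifold of a compact simple Lie group, with any invariant complex structure. For every invariant K\"ahler metric $g_\xi$,
\[
\lambda_1(g_\xi)=2\Lambda(\xi)=2\min_{\zeta\in\gc,\ |\zeta|=1}\ \sum_{\a\in R_\gm^+}\frac{\ip\a\zeta^2}{\ip\a\xi}.
\]
The minimum is attained at a unique unit vector $\eta=\eta(\xi)$ of $\cC$, and the functions $aH\mapsto\ip{\Ad(a)\eta}X$, for $0\ne X\in\gg$, are first eigenfunctions. Moreover $\lambda_1$ is a real analytic function on $\cC$.
\end{theorem}

\begin{proof}
By \eqref{D} and \eqref{upper}, the formula amounts to the inequality $D_\xi\ge\Lambda(\xi)$ on $V^H$ for every nontrivial irreducible $V$.

Suppose first that $H=T$, and let $c_\a=1/\ip\xi{\a^\vee}$. Then $D_\xi=A_c+\sum c_\a Z_\a$. Write $f\in V^T$ as $f_0+f_1$, with $f_0$ fixed by $W$ and $f_1$ orthogonal to $(V^T)^W$. Proposition \ref{weyl} and Lemma \ref{rest} give
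\[
(D_\xi f,f)=(A_cf_1,f_1)+\sum_{\a\in R^+}c_\a(Z_\a f,f)\ge\Lambda(\xi)\big(\|f_1\|^2+\|f_0\|^2\big).
\]

For general $H$, the vector $\xi_t=\xi+t\rho$ with $t>0$ defines a K\"ahler metric on $G/T$. Let $\Lambda_t$ be the smallest eigenvalue of the corresponding operator on $\gt$, and let $\eta_t$ be a unit eigenvector, so that
\begin{equation}\label{lim}
\Lambda_t=\sum_{\a\in R^+}\frac{\ip\a{\eta_t}^2}{\ip\a{\xi_t}}\le\frac{2|\rho|}{|\xi_t|}.
\end{equation}
If $f\in V^H$, then $\Omega_\a f=0$ for $\a\in R_\gh$. The case already proved therefore gives
\[
(D_\xi f,f)\ge\sum_{\a\in R^+}\frac{(\Omega_\a f,f)}{\ip{\xi_t}{\a^\vee}}\ge\Lambda_t\|f\|^2 .
\]
Choose a sequence $t\to0$ along which $\eta_t$ converges to a unit vector $\eta_0$. For $\a\in R_\gh$ we have $\ip\a{\xi_t}\to0$, so \eqref{lim} forces $\ip\a{\eta_0}=0$. Thus $\eta_0\in\gc$, and along this sequence $\liminf\Lambda_t\ge\ip{L_\xi\eta_0}{\eta_0}\ge\Lambda(\xi)$. This proves the formula.

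The eigenfunctions in the statement are the matrix coefficients of $\eta$ in the adjoint representation. The remaining assertions follow from Lemma \ref{perron}, since a simple eigenvalue of $L_\xi$ depends analytically on $\xi$.
\end{proof}

\begin{remark}
The K\"ahler condition is essential. For the normal metric on $\SO(5)/T^2$, the five-dimensional representation has a zero weight and a smaller Casimir eigenvalue than the adjoint representation.
\end{remark}

\subsection{Extremal metrics}
Theorem \ref{formula} allows us to test extremality at every point of $\cK$. Unlike \cite{PP}, we need not assume that $G$ is locally the full isometry group.

\begin{theorem}\label{critical}
The functional $\lambda_1$ attains its maximum on $\cK$. A metric $g_\xi\in\cK$ is extremal if and only if $\eta=\eta(\xi)$ satisfies
\begin{equation}\label{EL}
\sum_{\a\in R_\gm^+}\frac{\ip\a\eta^2}{\ip\a\xi^2}\,\a=\frac{\Lambda(\xi)}n\sum_{\a\in R_\gm^+}\frac\a{\ip\a\xi}.
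\end{equation}
\end{theorem}

\begin{proof}
The set $\cK$ is closed in $\gc$, and $\lambda_1(g_\xi)\le2|\d|/|\xi|$ by \eqref{upper}. So the maximum is attained. Since $\lambda_1=2\Lambda$ is analytic, the extremal metrics are the critical points of $\Lambda|_{\cK}$. Both sums in \eqref{EL} are $W_H$-invariant, hence lie in $\gc$. The sum on the left is $-\nabla\Lambda$, by the formula for the derivative of a simple eigenvalue, and the sum on the right is the gradient of $\log\vol(M,g_\xi)$. So $\xi$ is critical exactly when the first is a multiple of the second. Pairing with $\xi$ shows that the factor must be $\Lambda(\xi)/n$.
\end{proof}

To treat the K\"ahler--Einstein metric we introduce the vector
\[
\nu=\frac1n\sum_{\a\in R_\gm^+}\frac\a{\ip\a\d}\in\gc .
\]
We have $\ip\d\nu=1$. Hence $|\d||\nu|\ge1$, with equality exactly when $\nu$ is parallel to $\d$.

\begin{theorem}\label{maximum}
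Every metric $g\in\cK$ satisfies $\lambda_1(g)\le1+|\d||\nu|$. Moreover the following conditions are equivalent:
\begin{itemize}
\item[(i)] $\bar g$ is extremal;
\item[(ii)] $\d=|\d|^2\,\nu$;
\item[(iii)] for every $\xi\in\cK$,
\[
\lambda_1(g_\xi)\le2\,\frac{\ip\d\xi^2}{|\d|^2|\xi|^2};
\]
\item[(iv)] $\bar g$ is the unique maximum point of $\lambda_1$ on $\cK$.
\end{itemize}
\end{theorem}

The equivalence of (i) and (ii) is the criterion of Panelli and Podest\`a.

\begin{proof}
For $\xi\in\cK$, the inequality between the arithmetic and geometric means gives
\[
1=\Big(\prod_{\a\in R_\gm^+}\frac{\ip\a\xi}{\ip\a\d}\Big)^{1/n}\le\ip\nu\xi .
\]
Together with \eqref{upper} and \eqref{uv}, this yields
\begin{equation}\label{bound}
\lambda_1(g_\xi)\le2\,\frac{\ip\d\xi\ip\nu\xi}{|\xi|^2}\le1+|\d||\nu| .
\end{equation}
Since $L_\d\d=\d$, Lemma \ref{perron} shows that $\Lambda(\d)=1$ and $\eta(\d)=\d/|\d|$. In particular $\lambda_1(\bar g)=2$, and equation \eqref{EL} at $\xi=\d$ is (ii). So (i) and (ii) are equivalent. Under (ii), the first inequality in \eqref{bound} is (iii). The right-hand side of (iii) is smaller than $2$ unless $\xi$ is a multiple of $\d$, and the only multiple of $\d$ in $\cK$ is $\d$ itself. So (iii) implies (iv). Finally, a maximum point is extremal.
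\end{proof}

\begin{example}
Let $M=\SU(N)/\mathrm S(\U(n_1)\times\U(n_2)\times\U(n_3))$, where $N=n_1+n_2+n_3$ and the complex structure is given by the order of the blocks. An element of $\gc$ is described by its values on the three blocks, and
\[
(L_\xi\zeta)_i=\sum_{j\ne i}n_j\,\frac{\zeta_i-\zeta_j}{|\xi_i-\xi_j|}.
\]
Put $s=\xi_1-\xi_2$ and $t=\xi_2-\xi_3$. Computing the trace $\tau$ and the determinant $d$ of $L_\xi$, we obtain $\lambda_1(g_\xi)=\tau-\sqrt{\tau^2-4d}$, with
\[
\tau=\frac{n_1+n_2}s+\frac{n_2+n_3}t+\frac{n_1+n_3}{s+t},\qquad
d=N\,\frac{(n_1+n_2)t+(n_2+n_3)s}{st(s+t)}.
\]
For $\SU(3)/T^2$ this shows that the upper bound computed in \cite{PP} is the exact value of $\lambda_1$.

We have $\d=(n_2+n_3,\ n_3-n_1,\ -n_1-n_2)$, and the first two values of $n\nu$ are
\[
\frac{n_2}{n_1+n_2}+\frac{n_3}{N+n_2},\qquad\frac{n_2(n_3-n_1)}{(n_1+n_2)(n_2+n_3)}.
\]
If $n_1=n_3$, both $\d$ and $\nu$ are multiples of $(1,0,-1)$. If $n_1\ne n_3$, proportionality would force the first value to be $n_2/(n_1+n_2)$, which is false. Thus $\bar g$ is the maximum if and only if $n_1=n_3$. The preprint \cite{Li} states the condition $n_1=n_2=n_3$ for extremality, but the computation above shows that $n_2$ is arbitrary.
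\end{example}

\begin{example}\label{arith}
Condition (ii) can hold when the Dynkin diagram has no symmetry. For odd $m\ge1$ let
\[
M=\SO(25m+8)/\U(n_1)\times\U(n_2)\times\SO(m),\qquad n_1=7m+1,\quad n_2=5m+3,
\]
with the complex structure given by the order of the blocks. The values of $\d$ on the two unitary blocks are $x_2=m+n_2-1=6m+2$ and $x_1=x_2+n_1+n_2=3x_2$. For $\{i,j\}=\{1,2\}$, the value of $n\nu$ on the $i$-th block, divided by $x_i$, is
\[
\frac{2n_j}{x_i^2-x_j^2}+\frac{n_i-1+2m}{2x_i^2}=\frac{7m+3}{4x_2^2}.
\]
This does not depend on $i$, so $\bar g$ is the unique maximum.
\end{example}

\begin{remark}
Two questions are not settled here. When (ii) fails, the maximum of $\lambda_1$ on $\cK$ lies in the interval $(2,\,1+|\d||\nu|\,]$, but we do not know whether it is attained at a single metric. We also do not list all the flag manifolds satisfying (ii). Example \ref{arith} indicates that this is a Diophantine problem.
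\end{remark}

Now let $G$ be semisimple. Then $M=M_1\times\dots\times M_k$, where each $M_j$ is a flag manifold of a simple group, of complex dimension $n_j>0$. The invariant K\"ahler metrics are the products $g=g_1\times\dots\times g_k$, and $\lambda_1(g)=\min_j\lambda_1(g_j)$. Since $L_\xi$ is block diagonal, the formula $\lambda_1(g_\xi)=2\Lambda(\xi)$ remains valid. The next statement strengthens the product theorem of \cite{PP}.

\begin{theorem}\label{product}
Let $G$ be semisimple. The metric $\bar g$ is extremal if and only if it is the unique maximum point of $\lambda_1$ on $\cK$. This happens if and only if every factor $M_j$ satisfies condition {\rm(ii)} of Theorem \ref{maximum}.
\end{theorem}

\begin{proof}
The quantity $F_j(g_j)=\lambda_1(g_j)\big(\vol(g_j)/\vol(\bar g_j)\big)^{1/n_j}$ is scale invariant. For $g\in\cK$,
\begin{equation}\label{prod}
\lambda_1(g)\le\prod_j\lambda_1(g_j)^{n_j/n}=\prod_jF_j(g_j)^{n_j/n},
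\end{equation}
with equality exactly when all the $\lambda_1(g_j)$ coincide. If every factor satisfies (ii), Theorem \ref{maximum} gives $\lambda_1(g)\le2$. Equality forces each $g_j$ to be a multiple of $\bar g_j$ with $\lambda_1(g_j)=2$, that is, $g=\bar g$. So $\bar g$ is the unique maximum point, and in particular it is extremal.

If (ii) fails for $M_1$, choose an analytic curve through $\bar g_1$ along which $F_1$ has positive derivative, and take the metrics $\bar g_j$ on the other factors. Rescale the factors so that their first eigenvalues coincide and the total volume is $\vol(\bar g)$. This gives an analytic curve in $\cK$ through $\bar g$ along which \eqref{prod} is an equality. The derivative of $\lambda_1$ along it is positive, so $\bar g$ is not extremal.
\end{proof}

\subsection{The case of full flag manifolds}
For classical groups the following statement is proved in \cite{PP}. We add the five exceptional groups.

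\begin{theorem}\label{full}
Let $G$ be a compact simple Lie group of rank at least two. The K\"ahler--Einstein metric of $G/T$ is extremal if and only if $\gg=\mathfrak{su}(3)$, in which case it is the unique maximum point of $\lambda_1$ on $\cK$.
\end{theorem}

\begin{proof}
The last assertion follows from Theorem \ref{maximum}. By \cite{PP}, it remains to show that (ii) fails for $G_2$, $F_4$, $E_6$, $E_7$ and $E_8$. For these groups $p=h-1$ equals $5$, $11$, $11$, $17$ and $29$ respectively, so it is a prime larger than $3$.

Condition (ii) says that $\sum_{\a\in R^+}\a^\vee/\ip\rho{\a^\vee}$ is a positive multiple of $\rho$. If it holds, the rational numbers
\[
u_i=\sum_{\a\in R^+}\frac{\ip{\a_i}{\a^\vee}}{\ip\rho{\a^\vee}}\qquad(i=1,\dots,r)
\]
are proportional to the numbers $|\a_i|^2$, so their ratios lie in $\{1,2^{\pm1},3^{\pm1}\}$. The denominators $\ip\rho{\a^\vee}$ are the heights of the coroots. They are smaller than $p$, except for that of the highest coroot $\theta_s^\vee$, which equals $p$. In the exceptional types $\ip{\a_i}{\theta_s^\vee}$ equals $1$ for one index $i$ and vanishes for all the others. Hence exactly one of the $u_i$ has denominator divisible by $p$. This is incompatible with the possible values of their ratios.
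\end{proof}

\begin{thebibliography}{BFR}

\bibitem[AP]{AP} G. Alon and D. Puder, \emph{Aldous-type spectral gaps in unitary groups}, arXiv:2603.00353.

\bibitem[AJK]{AJK} V. Apostolov, D. Jakobson and G. Kokarev, \emph{An extremal eigenvalue problem in K\"ahler geometry}, J. Geom. Phys. 91 (2015), 108--116.

\bibitem[BLP]{BLP} R. G. Bettiol, E. A. Lauret and P. Piccione, \emph{The first eigenvalue of a homogeneous CROSS}, J. Geom. Anal. 32 (2022); arXiv:2001.08471.

\bibitem[BG]{BG} L. Biliotti and A. Ghigi, \emph{Satake--Furstenberg compactifications, the moment map and $\lambda_1$}, Amer. J. Math. 135 (2013), 237--274.

\bibitem[BFR]{BFR} M. Bordemann, M. Forger and H. R\"omer, \emph{Homogeneous K\"ahler manifolds: paving the way towards new supersymmetric sigma models}, Comm. Math. Phys. 102 (1986), 605--647.

\bibitem[Bo]{Bo} N. Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6}, Hermann, Paris, 1968.

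\bibitem[BLY]{BLY} J.-P. Bourguignon, P. Li and S.-T. Yau, \emph{Upper bound for the first eigenvalue of algebraic submanifolds}, Comment. Math. Helv. 69 (1994), 199--207.

\bibitem[CLR]{CLR} P. Caputo, T. M. Liggett and T. Richthammer, \emph{Proof of Aldous' spectral gap conjecture}, J. Amer. Math. Soc. 23 (2010), 831--851.

\bibitem[Ce]{Ce} F. Cesi, \emph{On the spectral gap of some Cayley graphs on the Weyl group $W(B_n)$}, Linear Algebra Appl. 586 (2020), 274--295.

\bibitem[SI]{SI} A. El Soufi and S. Ilias, \emph{Laplacian eigenvalue functionals and metric deformations on compact manifolds}, J. Geom. Phys. 58 (2008), 89--104.

\bibitem[FV]{FV} H. Freudenthal and H. de Vries, \emph{Linear Lie groups}, Academic Press, New York, 1969.

\bibitem[Ka]{Ka} M. Kassabov, \emph{Subspace arrangements and property T}, Groups Geom. Dyn. 5 (2011), 445--477.

\bibitem[La]{La} E. A. Lauret, \emph{The smallest Laplace eigenvalue of homogeneous 3-spheres}, Bull. Lond. Math. Soc. 51 (2019), 49--69.

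\bibitem[Li]{Li} K. N. S. Lima, \emph{Riemannian $\lambda_1$-extremal metrics on generalized flag manifolds}, arXiv:2311.13669.

\bibitem[MU]{MU} H. Mut\^o and H. Urakawa, \emph{On the least positive eigenvalue of Laplacian for compact homogeneous spaces}, Osaka J. Math. 17 (1980), 471--484.

\bibitem[PP]{PP} F. Panelli and F. Podest\`a, \emph{On the first eigenvalue of invariant K\"ahler metrics}, Math. Z. 281 (2015), 471--482; arXiv:1411.1880.

\bibitem[Wi]{Wi} D. B. Wilson, \emph{Mixing times of lozenge tiling and card shuffling Markov chains}, Ann. Appl. Probab. 14 (2004), 274--325.

\end{thebibliography}

\end{document}
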